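\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathsf D}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{propo}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\title[The crushed ice problem for the MIT bag model]{The crushed ice problem for the MIT bag model:\\ a chiral strange term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dirac operator $H=-i\alpha\cdot\nabla+m\beta$ is considered in $\R^3$ perforated by holes of shape $K$, spacing $\eps$ and size $\eps^{3/2}$, with MIT bag (infinite mass) boundary conditions. We prove that it converges in the norm resolvent sense, at the exact rate $\eps^{3/4}$, to $H+\mu(K)\beta+\nu(K)\gamma_5$, and we compute both coefficients in terms of the Cauchy operator of $\partial K$. The coefficient $\nu(K)$ changes sign under reflections and is nonzero for a generic convex hole. Hence an array of infinite masses does not homogenize to a mass. As an application, we exhibit convex holes for which a vacant ball in the array, however small, binds a number of states that tends to infinity as $\eps\to0$.
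\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is the Dirac operator
\[
H=-i\alpha\cdot\nabla+m\beta\qquad(m\geq0)
\]
in a domain $\Omega\subset\R^3$ obtained by removing many small holes. On their boundaries we impose the MIT bag condition \cite{MIT},
\begin{equation}\label{bc}
i\beta(\alpha\cdot N)\varphi=\varphi,
\end{equation}
where $N$ is the unit normal pointing out of the holes. This condition describes a particle whose mass is infinite outside $\Omega$ (see \cite{ALMR}), and it is the relativistic counterpart of the Dirichlet condition.

For the Dirichlet Laplacian this is the crushed ice problem, solved by Marchenko and Khruslov \cite{MK}, Rauch and Taylor \cite{RT}, and Cioranescu and Murat \cite{CM}; see \cite{KP} for estimates in operator norm. At a critical size the holes leave a potential behind, the so-called strange term, which equals their Newtonian capacity per unit volume. Thus infinite potentials turn into a finite potential, and the theory of Dal Maso and Mosco \cite{DM} shows that nothing but a nonnegative, possibly measure-valued, potential can arise. Our question is the following: {\em what is the strange term for the Dirac operator, and is it a mass?}

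The closest work that we know is due to Khrabustovskyi and Lotoreichik \cite{KL}. They consider the two-dimensional Dirac operator with finite masses on small inclusions, and they prove norm resolvent convergence to the operator with the averaged mass. Their hypotheses make each inclusion a weak scatterer, and they ask whether a qualitatively different limit occurs beyond that regime. Gaps opened by periodic finite masses in the plane were studied in \cite{BCS}. A hole with the condition \eqref{bc} is not a weak scatterer at any size, because \eqref{bc} is invariant under dilations. To our knowledge, the limit operator for such holes in $\R^3$ had not been identified.

We identify it here, and it turns out that it is not given by a mass. To describe the result, place a hole $\eps^{3/2}K$ in each cell of the lattice $\eps\Z^3$. Then the limit as $\eps\to0$ is
\begin{equation}\label{limit}
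H+\mu(K)\beta+\nu(K)\gamma_5,\qquad
\gamma_5=\begin{pmatrix}0&I_2\\I_2&0\end{pmatrix},
\end{equation}
where $\mu(K)>0$ and $\nu(K)\in\R$. The holes can be rotated independently of one another without affecting the limit, but replacing them by their mirror images changes the sign of $\nu$. The last term in \eqref{limit} is known in physics as a chiral chemical potential. It moves the edge of the spectrum from momentum $\xi=0$ to the sphere $|\xi|=|\nu|$.

Both coefficients are read from the Cauchy operator $W$ of $\partial K$. The jump formulae and the identity $-4(W(\sigma\cdot N))^2=I$, which we take in the form given by Arrizabalaga, Mas, and Vega \cite{AMV}, allow us to solve the problem for one hole in closed form. For any unit vector $e\in\C^2$,
\begin{equation}\label{formula}
\mu(K)+i\nu(K)=\big\langle(1-iB)^{-1}e,e\big\rangle_{L^2(\partial K)^2},
\qquad B=W+(\sigma\cdot N)W(\sigma\cdot N).
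\end{equation}
Up to a unitary factor, the self-adjoint operator $B$ is the anticommutator of $\sigma\cdot N$ and $W$ considered in \cite{AMV}, a version of the Kerzman--Stein operator \cite{KS}. Formula \eqref{formula} does not show that $\nu$ is ever different from zero. In fact $\nu$ vanishes for every body with a mirror symmetry, and it vanishes to second order at the ball.

The first main result, Theorem \ref{t1}, computes the third order term for a suitable perturbation of the ball, and deduces that $\nu\neq0$ on an open and dense set of star-shaped holes. The second one, Theorem \ref{t2}, is the convergence to \eqref{limit} with the optimal rate. It needs no periodicity, and it allows smaller holes, several shapes, and empty cells. Corollary \ref{c1} gives the asymptotics of the spectral gap. Corollary \ref{c2} shows that the chiral term has a spectral effect which a mass cannot produce: an arbitrarily small vacant ball binds infinitely many states in the limit.

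Section \ref{s2} deals with a single hole and ends with Theorem \ref{t1}. Section \ref{s3} deals with arrays; Theorem \ref{t2} is in Subsection \ref{ss33} and its applications are in Subsection \ref{ss34}.

\section{The complex capacity of a hole}\label{s2}

\subsection{Definitions and notation}
Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, so that $(\sigma\cdot a)(\sigma\cdot b)=a\cdot b+i\sigma\cdot(a\times b)$, and set
\[
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},\qquad
\D=\sigma\cdot\nabla,\qquad E(x)=\frac{\sigma\cdot x}{4\pi|x|^3}.
\]
Then $\D E=\delta_0I_2$. We write $dS$ for surface measure, and $\langle u,v\rangle_X=\int_Xu\cdot\overline v$ and $\|u\|_X$ for the scalar product and the norm of $L^2$ on a region or surface $X$. The subscript is omitted when $X=\R^3$.

A {\em hole} is the closure $K$ of a bounded $C^2$ domain such that $\R^3\setminus K$ is connected. In this section $\Sigma=\partial K$, $N$ is the unit normal pointing out of $K$, and $\NN=\sigma\cdot N$. For $g\in L^2(\Sigma)^2$ define
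\[
\Phi g=E*(g\,dS),\qquad
Wg(x)=i\lim_{\delta\searrow0}\int_{|x-y|>\delta}E(x-y)g(y)\,dS(y)\quad(x\in\Sigma).
\]
We have $\D\Phi g=g\,dS$. Moreover $\Phi g\in L^2(\R^3)^2$, by duality with the trace inequality $\|\psi\|_\Sigma\leq C\|\nabla\psi\|$.

We use the following known facts. The operator $W$ is bounded and self-adjoint in $L^2(\Sigma)^2$. The function $\Phi g$ has a square integrable non-tangential maximal function, and its non-tangential limits from inside and outside $K$ are
\begin{equation}\label{jump}
(\Phi g)_{\rm in}=-\tfrac12\NN g-iWg,\qquad
(\Phi g)_{\rm out}=\tfrac12\NN g-iWg.
\end{equation}
In the interior of $K$, it is recovered from $(\Phi g)_{\rm in}$ by Cauchy's formula. Finally,
\begin{equation}\label{inv}
\HH^2=I,\qquad\text{where}\quad\HH=2iW\NN.
\end{equation}
See \cite{Mitrea} for the general theory. Formulae \eqref{jump} and \eqref{inv} are those of \cite[Lemma 3.3]{AMV} in the limit $m\to0$.

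If $\D u=0$ in a neighbourhood of $K$, then $\chi_Ku=-\Phi(\NN u)$, and \eqref{jump} gives $\HH u=u$. This applies to constants. Likewise, $\HH v=-v$ if $\D v=0$ near $\overline{\R^3\setminus K}$ and $v$ vanishes at infinity. Since $\HH^*\NN=-\NN\HH$,
\begin{equation}\label{cauchy}
\langle\NN u,v\rangle_\Sigma=0\quad\text{if $u$ and $v$ belong to the same eigenspace of $\HH$.}
\end{equation}

Set $B=W+\NN W\NN$. By \eqref{inv}, $W$ is invertible and
\begin{equation}\label{B}
B=W-\tfrac14W^{-1}.
\end{equation}
Hence $B$ is self-adjoint and commutes with $\NN$, $W$, and $\HH$. As in \cite[Lemma 3.5]{AMV}, it is weakly singular: with $d=x-y$, its kernel is
\begin{equation}\label{kernel}
\frac{i\,\NN(x)}{4\pi|d|^3}\Big(2N(x)\cdot d+(\sigma\cdot d)\big(\NN(y)-\NN(x)\big)\Big).
\end{equation}
The expression in brackets equals $\NN(x)(\sigma\cdot d)+(\sigma\cdot d)\NN(y)$, which is zero on a sphere. Thus $B=0$ when $K$ is a ball.

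Given a unit vector $e\in\C^2$, we define
\[
\mu(K)=\langle(1+B^2)^{-1}e,e\rangle_\Sigma,\qquad
\nu(K)=\langle B(1+B^2)^{-1}e,e\rangle_\Sigma,
\]
and we call $\cc(K)=\mu(K)+i\nu(K)$ the {\em complex capacity} of $K$. This agrees with \eqref{formula}.

\subsection{Auxiliary results}

\begin{lema}\label{l1}
Let $K$ be a hole.
\begin{itemize}
\item[$(i)$] For every real continuous function $F$, the map $e\mapsto\int_\Sigma F(B)e\,dS$ is a real multiple of $I_2$. In particular, $\cc(K)$ does not depend on $e$.
\item[$(ii)$] $\cc(x_0+rOK)=r^2\cc(K)$ for $x_0\in\R^3$, $r>0$, and $O\in SO(3)$, while $\cc(-K)=\overline{\cc(K)}$.
\item[$(iii)$] $0<\mu(K)\leq|\Sigma|$, and $\cc(K)=|\Sigma|$ if $K$ is a ball.
\item[$(iv)$] $\nu(K)=-\langle B^3(1+B^2)^{-1}e,e\rangle_\Sigma$.
\end{itemize}
\end{lema}

\begin{proof}
The antilinear map $\Theta g=\sigma_2\overline g$ anticommutes with $i$ and with each $\sigma_j$. Therefore it commutes with $W$, $B$, and $F(B)$. The map in $(i)$ is a hermitian matrix $a+\sigma\cdot b$, with $a\in\R$ and $b\in\R^3$, that commutes with $\Theta$. This forces $b=0$.

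Given $O\in SO(3)$, take $S\in SU(2)$ with $S(\sigma\cdot x)S^*=\sigma\cdot Ox$. The map $g\mapsto Sg(O^{-1}(\cdot-x_0)/r)$ intertwines the operators $B$ of $K$ and $x_0+rOK$, and it multiplies scalar products by $r^2$. Under $g\mapsto g(-\cdot)$, both $W$ and $\NN$ change sign, and so does $B$. This proves $(ii)$. Statement $(iii)$ follows from the definition.

The matrix $e\mapsto\int_\Sigma We\,dS$ is hermitian and of the form $i\sigma\cdot b$ with $b\in\R^3$, so it is zero. Besides, $2i\langle W\NN e,\NN e\rangle_\Sigma=\langle e,\NN e\rangle_\Sigma=0$. Hence $\langle Be,e\rangle_\Sigma=0$, and $(iv)$ follows from $B(1+B^2)^{-1}=B-B^3(1+B^2)^{-1}$.
\end{proof}

The next lemma solves the exterior problems $\D U=0$, $\NN U=\pm U$ on $\Sigma$, $U(\infty)=e$.

\begin{lema}\label{l2}
Given $e\in\C^2$, set $g_\pm=(\frac12\pm iW)^{-1}e$ and $U_\pm=e\pm\Phi g_\pm$. Then $U_\pm=0$ in the interior of $K$, $(U_\pm)_{\rm out}=g_\pm$, and
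\[
\NN g_\pm=\pm g_\pm,\qquad
\int_\Sigma g_\pm\,dS=\big(\mu(K)\mp i\nu(K)\big)e.
\]
\end{lema}

\begin{proof}
From $\HH e=e$ we get $\NN e=-\frac i2W^{-1}e$. This and \eqref{B} give
\[
1\pm iB=\mp iW^{-1}\big(\tfrac12\pm iW\big)^2,\qquad
(1\pm\NN)e=\mp iW^{-1}\big(\tfrac12\pm iW\big)e.
\]
Therefore
\begin{equation}\label{g}
g_\pm=(1\pm iB)^{-1}(1\pm\NN)e=(1\pm\NN)(1\pm iB)^{-1}e,
\end{equation}
which shows that $\NN g_\pm=\pm g_\pm$. Now \eqref{jump} yields $(U_\pm)_{\rm in}=e-(\frac12\pm iW)g_\pm=0$ and $(U_\pm)_{\rm out}=g_\pm$. By Cauchy's formula, $U_\pm$ vanishes inside $K$.

Finally, $(1\pm iB)^{-1}e$ is fixed by $\HH$, so $\NN(1\pm iB)^{-1}e$ is orthogonal to the constants by \eqref{cauchy}. Integrating \eqref{g} and using Lemma \ref{l1}$(i)$, we obtain the last formula.
\end{proof}

\begin{remark}
The coefficient $\mu$ solves the extremal problem
\[
\mu(K)=\min\big\{\|e+h\|_\Sigma^2:\ \HH h=-h\big\},\qquad|e|=1,
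\]
whose planar analogue is Garabedian's formula for analytic capacity \cite{Gar}. Indeed, let $v=\frac12(g_++g_-)$. By Lemma \ref{l2}, both $v-e$ and $\NN v$ are of the form $(\Phi g)_{\rm out}=\frac12(I-\HH)\NN g$. Hence $v$ is admissible, and it is the minimizer by \eqref{cauchy}. Moreover $g_+\perp g_-$ and $\|g_\pm\|^2_\Sigma=2\re\langle g_\pm,e\rangle_\Sigma=2\mu(K)$.
\end{remark}

For a real function $f\in C^2(S^2)$, consider the star-shaped hole
\[
K_f=\big\{s\omega:\ \omega\in S^2,\ 0\leq s\leq\exp f(\omega)\big\}.
\]
Let $B_f$ be its operator $B$, transported to $L^2(S^2)^2$ by $X(\omega)=\omega\exp f(\omega)$.

\begin{lema}\label{l3}
The map $f\mapsto B_f$ is real analytic from $C^2(S^2)$ to the bounded operators on $L^2(S^2)^2$. Consequently, $\mu(K_f)$ and $\nu(K_f)$ are real analytic in $f$.
\end{lema}

\begin{proof}
In terms of the tangential gradient, the normal and the Jacobian are
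\[
N=\frac{\omega-\nabla f}{(1+\nabla f\cdot\nabla f)^{1/2}},\qquad
J_f=\exp(2f)\,(1+\nabla f\cdot\nabla f)^{1/2}.
\]
Fix a real $f_0$, and let $f$ be complex-valued and close to $f_0$ in $C^2$. We keep these formulae, with the bilinear dot product, and we put $d=X(\omega)-X(\omega')$. Uniformly in $f$,
\[
\re(d\cdot d)\geq c|\omega-\omega'|^2,\qquad
|d|+|N(\omega)-N(\omega')|\leq C|\omega-\omega'|.
\]
The identity $N\cdot\partial X=0$ still holds for every tangential derivative $\partial$, so Taylor's formula gives $|N(\omega)\cdot d|\leq C|\omega-\omega'|^2$. Replace $|d|^3$ by $(d\cdot d)^{3/2}$ in \eqref{kernel} and multiply by $J_f(\omega')$. The resulting kernel is holomorphic in $f$ and bounded by $C|\omega-\omega'|^{-1}$. By Schur's test and dominated convergence, it defines a locally bounded and weakly holomorphic family of operators, which is therefore holomorphic in norm.

The operator $1+B_f^2$ is invertible for $f$ near $f_0$. Since $\mu(K_f)$ and $\nu(K_f)$ are the integrals $\int_{S^2}\big(B_f^j(1+B_f^2)^{-1}e\big)\cdot\overline e\,J_f\,dS$ for $j=0,1$, the last statement follows.
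\end{proof}

\subsection{Main result}

\begin{teo}\label{t1}
Let $f$ be the restriction to $S^2$ of $Y_2+Y_3+Y_4$, where
\[
Y_2=x_3^2-\tfrac13|x|^2,\qquad Y_3=x_1x_2x_3,\qquad
Y_4=(x_2^2-x_1^2)(7x_3^2-|x|^2).
\]
\begin{itemize}
\item[$(i)$] As $t\to0$,
\[
\nu(K_{tf})=\frac{512\,\pi}{33075}\,t^3+O(t^4).
\]
In particular, for small $t\neq0$ the hole $K_{tf}$ is convex, has real analytic boundary, and satisfies $0<|\nu(K_{tf})|<\mu(K_{tf})$.
\item[$(ii)$] The set $\{h:\ \nu(K_h)\neq0\}$ is open and dense in $C^2(S^2)$. In particular, $\nu\neq0$ on an open and dense subset of the convex holes with positive curvature.
\end{itemize}
\end{teo}

\begin{proof}
Since $B_0=0$, Lemma \ref{l3} gives $B_{tf}=tB'+O(t^2)$. The operator $B'$ is self-adjoint in $L^2(S^2)^2$, because $B_{tf}$ is self-adjoint for the weight $J_{tf}=1+2tf+O(t^2)$. By Lemma \ref{l1}$(iv)$,
\begin{equation}\label{cubic}
\nu(K_{tf})=-t^3\langle B'(B'e),B'e\rangle_{S^2}+O(t^4).
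\end{equation}

We first recall the decomposition into spherical monogenics. Let $M_l$ be the space of $\C^2$-valued homogeneous polynomials $P$ of degree $l$ with $\D P=0$, and put $\NN_0=\sigma\cdot x$. For $P\in M_l$ one has $\D(\NN_0P)=(2l+3)P$. Hence $P^*=|x|^{-2l-3}\NN_0P$ satisfies $\D P^*=0$ away from the origin. Also, a $\C^2$-valued harmonic homogeneous polynomial $Y$ of degree $j$ splits as
\begin{equation}\label{fischer}
Y=\Big(Y-\frac{\NN_0\D Y}{2j+1}\Big)+\frac{\NN_0\D Y}{2j+1}\in M_j+\NN_0M_{j-1}.
\end{equation}
In view of \eqref{cauchy}, $L^2(S^2)^2$ is the orthogonal sum of the spaces $M_l$ and $\NN_0M_l$, $l\geq0$.

Next we compute the matrix of $B'$. On any $\Sigma$ we have $\NN B=\NN W+W\NN$, that is,
\begin{equation}\label{angle}
\langle Bu,\NN v\rangle_\Sigma=\frac1{2i}\big(\langle\HH u,v\rangle_\Sigma-\langle u,\HH v\rangle_\Sigma\big).
\end{equation}
Take $\Sigma=\partial K_{tf}$, $u=P\in M_k$, and $Q\in M_l$. For $v=Q$ the right hand side vanishes. For $v=Q^*$, which is homogeneous of degree $-l-2$, it equals
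\[
-i\int_{S^2}\exp\big((k-l-2)tf\big)\,P\cdot\overline{\NN_0Q}\,J_{tf}\,dS.
\]
Differentiating \eqref{angle} at $t=0$, we find
\begin{equation}\label{matrix}
\langle B'P,\NN_0Q\rangle_{S^2}=0,\qquad
\langle B'P,Q\rangle_{S^2}=-i(k-l)\langle f\NN_0P,Q\rangle_{S^2}.
\end{equation}

Each $Y_j$ is harmonic and homogeneous of degree $j$. Put $P_j=(\sigma\cdot\nabla Y_j)e\in M_{j-1}$. By \eqref{fischer}, on the sphere $Y_j\NN_0e-P_j/(2j+1)\in\NN_0M_j$. Thus \eqref{matrix} with $P=e$ gives
\[
B'e=i\sum_{j=2}^4c_jP_j,\qquad c_j=\frac{j-1}{2j+1}.
\]
A second application of \eqref{matrix} yields
\[
\langle B'(B'e),B'e\rangle_{S^2}
=-i\sum_{j,l}c_jc_l(j-l)\int_{S^2}f\,
\big((\sigma\cdot\nabla Y_l)(\sigma\cdot x)(\sigma\cdot\nabla Y_j)e\big)\cdot\overline e\,dS.
\]
By \eqref{cubic} this number does not depend on $e$, so we may average over an orthonormal basis of $\C^2$. Half the trace of $(\sigma\cdot a)(\sigma\cdot b)(\sigma\cdot c)$ is $i\det(a,b,c)$. Writing $\{g,h\}=x\cdot(\nabla g\times\nabla h)$, we get
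\[
\langle B'(B'e),B'e\rangle_{S^2}=\sum_{j,l}c_jc_l(j-l)\int_{S^2}f\,\{Y_j,Y_l\}\,dS.
\]
By Stokes' theorem, $\int_{S^2}g_1\{g_2,g_3\}\,dS=\int_{S^2}g_1\,dg_2\wedge dg_3$ is totally antisymmetric. Hence, with $\Lambda=\int_{S^2}Y_4\{Y_2,Y_3\}\,dS$,
\[
\langle B'(B'e),B'e\rangle_{S^2}
=2\Lambda(-c_2c_3-c_3c_4+2c_2c_4)
=2\Lambda\Big(-\frac2{35}-\frac2{21}+\frac2{15}\Big)=-\frac{4\Lambda}{105}.
\]
Finally, $\{Y_2,Y_3\}=2x_3^2(x_2^2-x_1^2)$, so
\[
\Lambda=2\pi\int_{-1}^1s^2(7s^2-1)(1-s^2)^2\,ds=\frac{128\pi}{315}.
\]
Together with \eqref{cubic} and $\mu(K_0)=4\pi$, this proves $(i)$.

By Lemma \ref{l3} and $(i)$, $h\mapsto\nu(K_h)$ is a real analytic function on a Banach space which is not identically zero. Its zero set is therefore closed and has empty interior. The convex holes with positive curvature that contain the origin in their interior correspond to an open set of functions $h$, and $(ii)$ follows.
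\end{proof}

\section{On the Dirac operator in a perforated space}\label{s3}

\subsection{Arrays of holes}
Fix $m\geq0$ and a finite family $\mathcal F$ of holes contained in a ball $B(0,R)$. We may assume that $-K\in\mathcal F$ whenever $K\in\mathcal F$. Let
\[
0<\eps\leq\min\{1,(16R)^{-2}\},\qquad0<r\leq\eps^{3/2},\qquad\rho=r^2\eps^{-3}\leq1,
\]
so that $16Rr\leq\eps$. For $k\in\Z^3$, set $Q_k=\eps k+(-\eps/2,\eps/2)^3$. Choose a point $x_k$ with $B(x_k,\eps/4)\subset Q_k$, and a set $K_k$ which is either empty or a rotation of a member of $\mathcal F$. Define
\[
\Omega=\R^3\setminus\bigcup_k(x_k+rK_k),\qquad
\Sigma_k=\partial(x_k+rK_k),\qquad
w=\rho\sum_k\cc(K_k)\chi_{Q_k},
\]
where $\cc(\emptyset)=0$. The normal $N$ on $\partial\Omega$ points into $\Omega$, and a tilde denotes extension by zero from $\Omega$ to $\R^3$. Unless otherwise stated, constants $C$ do not depend on $\eps$, $r$, $x_k$, or $K_k$.

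The MIT bag operator $T$ acts as $H$ on
\[
D(T)=\big\{\varphi\in H^1(\Omega)^4:\ i\beta(\alpha\cdot N)\varphi=\varphi\text{ on }\partial\Omega\big\}.
\]
We compare it with the self-adjoint operator
\[
H_w=H+(\re w)\beta+(\im w)\gamma_5,\qquad D(H_w)=H^1(\R^3)^4.
\]

If $\varphi_1,\varphi_2$ are the upper and lower halves of $\varphi$, set $\varphi^\pm=(\varphi_1\pm i\varphi_2)/\sqrt2$. This change of unknowns is unitary, and
\begin{equation}\label{block}
(H_w\varphi)^+=(\D+m+w)\varphi^-,\qquad
(H_w\varphi)^-=(-\D+m+\overline w)\varphi^+.
\end{equation}
The boundary condition reads $\varphi_2=-i\NN\varphi_1$, which is equivalent to $\NN\varphi^\pm=\pm\varphi^\pm$. We will also use Green's formula
\begin{equation}\label{green}
\langle\D u,v\rangle_\Omega+\langle u,\D v\rangle_\Omega=-\langle\NN u,v\rangle_{\partial\Omega},
\qquad u,v\in H^1(\Omega)^2.
\end{equation}
Fix a real $\eta\in C_c^\infty(B(0,1))$ with $\eta=1$ on $B(0,1/2)$, and put $\eta_{k,s}=\eta((\cdot-x_k)/s)$.

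\begin{lema}
The operator $T$ is self-adjoint in $L^2(\Omega)^4$.
\end{lema}

\begin{proof}
Symmetry follows from \eqref{green}. The MIT bag operator $T_k$ in the exterior of the single hole $x_k+rK_k$ is self-adjoint on its $H^1$ domain, see \cite{BHM}. By the closed graph theorem its graph norm is equivalent to the $H^1$ norm. The constants depend on $r$ but not on $k$, because there are finitely many shapes up to rigid motions.

Let $\varphi\in D(T^*)$ and $\zeta_k=\eta_{k,\eps/4}$. Multiplication by $\zeta_k$ maps $D(T_k)$ into $D(T)$, so $\zeta_k\varphi\in D(T_k^*)=D(T_k)$ and
\[
\|\zeta_k\varphi\|_{H^1(\Omega)}\leq C_{\eps,r}\big(\|\varphi\|_{\Omega\cap Q_k}+\|H\varphi\|_{\Omega\cap Q_k}\big).
\]
Thus $\sum_k\zeta_k\varphi\in D(T)$. The remainder $\psi=(1-\sum_k\zeta_k)\widetilde\varphi$ vanishes near $\partial\Omega$ and satisfies $\psi,H\psi\in L^2(\R^3)^4$, so it belongs to $H^1$. Hence $\varphi\in D(T)$.
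\end{proof}

\subsection{Auxiliary results}

\begin{lema}\label{l4}
Let $\psi\in H^1(\R^3)$ and let $\psi_k$ be its mean over $Q_k$. Then
\[
\sum_k\|\psi-\psi_k\|^2_{\Sigma_k}+\|\psi\|^2_{\R^3\setminus\Omega}\leq Cr\|\psi\|^2_{H^1}.
\]
\end{lema}

\begin{proof}
By the H\"older and Sobolev--Poincar\'e inequalities,
\[
\|\psi-\psi_k\|_{x_k+rK_k}\leq Cr\|\psi-\psi_k\|_{L^6(Q_k)}\leq Cr\|\nabla\psi\|_{Q_k}.
\]
The rescaled trace inequality $\|h\|^2_{\Sigma_k}\leq C(r\|\nabla h\|^2_{x_k+rK_k}+r^{-1}\|h\|^2_{x_k+rK_k})$ then controls the first term. For the second one, use in addition that $r^3|\psi_k|^2\leq r\rho\|\psi\|^2_{Q_k}$.
\end{proof}

In the next lemma the solution for one hole is used as a test function, as in the method of \cite{CM}.

\begin{lema}\label{l5}
Let $u\in H^1(\Omega)^2$ satisfy $\NN u=-u$ on $\partial\Omega$, let $a\in\C^2$, and assume that $K_k\neq\emptyset$. Then
\begin{equation}\label{local}
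\Big|\int_{\Sigma_k}u\,dS-r^2\cc(K_k)a\Big|
\leq C\big(r^{3/2}\|\D u\|_{\Omega\cap Q_k}+r^2\eps^{-3/2}\|u-a\|_{\Omega\cap Q_k}\big).
\end{equation}
Moreover, with $\Omega_k=\Omega\cap B(x_k,4Rr)$,
\begin{equation}\label{lower}
r^{3/2}|a|\leq C\big(r\|\D u\|_{\Omega_k}+\|u-a\|_{\Omega_k}\big).
\end{equation}
\end{lema}

\begin{proof}
Let $e$ be a unit vector, and let $U=U_+$ and $g=g_+$ be given by Lemma \ref{l2} for the hole $x_k+rK_k$. By scaling,
\begin{equation}\label{sizes}
\|U-e\|\leq Cr^{3/2},\qquad
|U(x)-e|\leq\frac{Cr^2}{|x-x_k|^2}\quad\text{for }|x-x_k|\geq2Rr.
\end{equation}
Let $\zeta=\eta_{k,s}$ with $4Rr\leq s\leq\eps/4$. The equation $\D U=g\,dS$ can be tested against compactly supported $H^1$ functions. Testing against $\zeta$ gives
\[
\int(\sigma\cdot\nabla\zeta)U\,dx=-r^2\,\overline{\cc(K_k)}\,e.
\]
Now test against $\zeta$ times an $H^1$ extension of $u$ to the hole. We know that $U=0$ in the hole. Also, $u\cdot\overline g=0$ on $\Sigma_k$, because $u$ and $g$ lie in different eigenspaces of $\NN$. Therefore $\langle\zeta\D u,U\rangle_\Omega+\langle u,(\sigma\cdot\nabla\zeta)U\rangle_\Omega=0$. The two identities combine into
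\begin{equation}\label{id1}
r^2\cc(K_k)\,a\cdot\overline e=\langle\zeta\D u,U\rangle_\Omega+\langle u-a,(\sigma\cdot\nabla\zeta)U\rangle_\Omega.
\end{equation}
For $s=4Rr$, \eqref{sizes} gives $\|\zeta U\|\leq Cr^{3/2}$ and $\|(\sigma\cdot\nabla\zeta)U\|\leq Cr^{1/2}$. Since $e$ is arbitrary and $|\cc(K_k)|\geq\min_{K\in\mathcal F}\mu(K)>0$, this proves \eqref{lower}.

On the other hand, \eqref{green} with $v=\zeta e$ and the equality $\int\nabla\zeta=0$ give
\begin{equation}\label{id2}
\int_{\Sigma_k}u\cdot\overline e\,dS=\langle\zeta\D u,e\rangle_\Omega+\langle u-a,(\sigma\cdot\nabla\zeta)e\rangle_\Omega.
\end{equation}
Take $s=\eps/4$ and subtract \eqref{id1} from \eqref{id2}. By \eqref{sizes}, $\|\zeta(U-e)\|\leq Cr^{3/2}$ and $\|(\sigma\cdot\nabla\zeta)(U-e)\|\leq Cr^2\eps^{-3/2}$, and \eqref{local} follows.
\end{proof}

\begin{propo}\label{p1}
For every $\varphi\in D(T)$,
\[
\big\|H_w\widetilde\varphi-\widetilde{T\varphi}\big\|_{H^{-1}(\R^3)}
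\leq Cr^{1/2}\big(\|\varphi\|_\Omega+\|T\varphi\|_\Omega\big).
\]
\end{propo}

\begin{proof}
We claim that, if $u\in H^1(\Omega)^2$, $\NN u=-u$ on $\partial\Omega$, and $\|u\|_\Omega+\|\D u\|_\Omega\leq1$, then
\begin{equation}\label{claim}
\big\|(\D+w)\widetilde u-\widetilde{\D u}\big\|_{H^{-1}}\leq Cr^{1/2}.
\end{equation}
This applies to a multiple of $\varphi^-$. It also applies to a multiple of $\varphi^+(-\cdot)$ in the array $-\Omega$, whose potential is $\overline{w(-\cdot)}$ by Lemma \ref{l1}$(ii)$. In view of \eqref{block}, the proposition follows from \eqref{claim}.

Green's formula \eqref{green} gives
\begin{equation}\label{trace}
\D\widetilde u=\widetilde{\D u}-u\,dS,\qquad
\|u\|^2_{\partial\Omega}=2\re\langle\D u,u\rangle_\Omega\leq1.
\end{equation}
We spread the measure $u\,dS$ over the cells by setting
\[
q=\sum_k\Big(\eps^{-3}\int_{\Sigma_k}u\,dS\Big)\chi_{Q_k}.
\]
By Cauchy--Schwarz, $\|q\|^2\leq C\rho\|u\|^2_{\partial\Omega}\leq C$. The pairing of $u\,dS-q$ with $\psi\in H^1(\R^3)^2$ equals $\sum_k\langle u,\psi-\psi_k\rangle_{\Sigma_k}$. Hence, by Lemma \ref{l4},
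\begin{equation}\label{spread}
\|u\,dS-q\|_{H^{-1}}\leq Cr^{1/2}.
\end{equation}

The operator $\D+1$ is an isomorphism from $H^1$ onto $L^2$ and from $L^2$ onto $H^{-1}$. By \eqref{trace}, $\widetilde u=u_1+u_2$, where
\[
u_1=(\D+1)^{-1}\big(\widetilde{\D u}+\widetilde u-q\big),\qquad
u_2=(\D+1)^{-1}(q-u\,dS)
\]
satisfy $\|u_1\|_{H^1}\leq C$ and $\|u_2\|\leq Cr^{1/2}$. Let $a_k$ be the mean of $u_1$ over $Q_k$, and set $a=\sum_ka_k\chi_{Q_k}$. Poincar\'e's inequality yields
\[
\|\widetilde u-a\|\leq C(\eps+r^{1/2}).
\]
Multiply \eqref{local}, written for $a_k$, by $\eps^{-3/2}$, and sum the squares over the nonempty cells. Since $q=0$ and $w=0$ on the empty ones, we get
\[
\|q-wa\|\leq C\big((r/\eps)^{3/2}+\rho\|\widetilde u-a\|\big).
\]
Now $|w|\leq C\rho$, $(r/\eps)^3=r\rho\leq r$, and $\rho\eps\leq\rho^{1/4}\eps^{3/4}=r^{1/2}$. Therefore $\|q-w\widetilde u\|\leq Cr^{1/2}$. Since
\[
(\D+w)\widetilde u-\widetilde{\D u}=(w\widetilde u-q)+(q-u\,dS),
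\]
this estimate and \eqref{spread} prove \eqref{claim}.
\end{proof}

\subsection{Main result}\label{ss33}
Let $J:L^2(\Omega)^4\to L^2(\R^3)^4$ be the extension by zero, so that $J^*$ is the restriction to $\Omega$. We say that $\Omega$ is a {\em critical array of shape $K$} if $r=\eps^{3/2}$ and every $K_k$ is a rotation of $K$. In that case $w=\cc(K)$ is constant and $H_w$ is the operator \eqref{limit}.

\begin{teo}\label{t2}
Let $z\in\C\setminus\R$.
\begin{itemize}
\item[$(i)$] There exists $C$, depending only on $\mathcal F$, $m$, and $z$, such that
\[
\big\|J(T-z)^{-1}J^*-(H_w-z)^{-1}\big\|\leq Cr^{1/2}.
\]
\item[$(ii)$] For critical arrays of shape $K$, there exist $c,C>0$ such that, for all small $\eps$,
\[
c\,\eps^{3/4}\leq
\big\|(T-z)^{-1}J^*-J^*\big(H+\mu(K)\beta+\nu(K)\gamma_5-z\big)^{-1}\big\|
\leq C\eps^{3/4}.
\]
\end{itemize}
\end{teo}

\begin{proof}
Let $f\in L^2(\R^3)^4$ and $\varphi=(T-z)^{-1}J^*f$. Then $\|\varphi\|_\Omega+\|T\varphi\|_\Omega\leq C\|f\|$, and
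\[
(H_w-z)\widetilde\varphi-f=\big(H_w\widetilde\varphi-\widetilde{T\varphi}\big)-\chi_{\R^3\setminus\Omega}f.
\]
By Proposition \ref{p1} and Lemma \ref{l4}, the right hand side has norm at most $Cr^{1/2}\|f\|$ in $H^{-1}$. Since $|w|\leq C$, the operator $H_w-\overline z$ is an isomorphism from $H^1$ onto $L^2$ with a uniformly bounded inverse. By duality, the same holds for $H_w-z$ from $L^2$ onto $H^{-1}$. This proves $(i)$ and the upper bound in $(ii)$.

For the lower bound, fix $\psi\in C_c^\infty(\R^3)^4$ with $\psi^-\neq0$, and take $f=(H_w-z)\psi$, which does not depend on $\eps$. Apply \eqref{lower} with $u=\varphi^-$ and $a=\psi^-(x_k)$, for the $O(\eps^{-3})$ indices $k$ such that $a\neq0$. Since $\|\psi^--a\|_{\Omega_k}\leq Cr^{5/2}$, summing the squares gives
\[
r^3\sum_k|\psi^-(x_k)|^2\leq C\big(r^2+\|\varphi-\psi\|_\Omega^2+r^5\eps^{-3}\big).
\]
As $r^2=\eps^3$, the left hand side is $r(\|\psi^-\|^2+o(1))$ and the last term is $r^3$. Hence $\|\varphi-\psi\|_\Omega^2\geq cr=c\,\eps^{3/2}$ for small $\eps$.
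\end{proof}

In particular, holes of size $r=o(\eps^{3/2})$ disappear in the limit.

\subsection{Some applications}\label{ss34}
Fix a hole $K$, and write $\cc=\mu+i\nu$ for its complex capacity and $M=m+\mu$. By \eqref{block}, the eigenvalues of the symbol of $H_\cc$ are
\[
\pm\sqrt{M^2+(|\xi|+\nu)^2},\qquad\pm\sqrt{M^2+(|\xi|-\nu)^2}.
\]
Thus $\spec H_\cc=\R\setminus(-M,M)$, and the edges are attained on the sphere $|\xi|=|\nu|$.

\begin{coro}\label{c1}
For critical arrays of shape $K$,
\[
\dist(0,\spec T)=m+\mu(K)+O(\eps^{3/4}).
\]
For the massless MIT bag operator in $\R^3\setminus(\Z^3+\delta K)$, the distance from $0$ to the spectrum is $\mu(K)\delta^2+O(\delta^{7/2})$ as $\delta\to0$.
\end{coro}

\begin{proof}
The first statement follows from Theorem \ref{t2}$(i)$, because $M>0$ and
\[
\|J(T-i)^{-1}J^*\|=\big(1+\dist(0,\spec T)^2\big)^{-1/2}.
\]
For the second one, take $m=0$ and $\eps=\delta^2$, and dilate by $1/\eps$.
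\end{proof}

We now create a defect. Let $G$ be an open ball, and let $T_G$ be the MIT bag operator of the array obtained from a critical array of shape $K$ by omitting the holes with $\eps k\in G$. Let $H_G$ denote $H_w$ for $w=\cc\,\chi_{\R^3\setminus G}$. It is a relatively compact perturbation of $H_\cc$, so its spectrum in $(-M,M)$ is discrete. The variational argument for $(ii)$ below is the one used for spin-orbit hamiltonians with a degenerate band edge, see \cite{BGP}.

\begin{coro}\label{c2}
The following statements hold.
\begin{itemize}
\item[$(i)$] Let $0<\lambda<M$ and $\pm\lambda\notin\spec H_G$. For small $\eps$, the spectrum of $T_G$ in $[-\lambda,\lambda]$ consists of eigenvalues, and their total multiplicity is the same as for $H_G$.
\item[$(ii)$] If $0<|\nu|<\mu$, as for the holes in Theorem \ref{t1}$(i)$, then for every ball $G$ the operator $H_G$ has infinitely many eigenvalues in $(-M,M)$. Hence the number of discrete eigenvalues of $T_G$ in the gap of the complete array, counted with multiplicity, tends to infinity as $\eps\to0$.
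\item[$(iii)$] If $\nu=0$, as for any hole with a mirror symmetry, and $G$ is small enough, then $H_G$ has no eigenvalue in $(-M,M)$.
\end{itemize}
\end{coro}

\begin{proof}
The potential $w$ of the array with the defect satisfies $w-\cc\chi_{\R^3\setminus G}\to0$ in $L^3(\R^3)$, and hence as a multiplier from $H^1$ to $L^2$. By Theorem \ref{t2}$(i)$ and the resolvent identity, $J(T_G\pm i)^{-1}J^*\to(H_G\pm i)^{-1}$ in norm. By the Stone--Weierstrass theorem, $JF(T_G)J^*\to F(H_G)$ in norm for all $F\in C_0(\R)$. Taking $F$ supported near $\pm\lambda$, we see that fixed neighbourhoods of these points are free of spectrum of $T_G$ for small $\eps$. Then the spectral projections of $[-\lambda,\lambda]$ converge in norm, so their ranks eventually agree. This proves $(i)$.

To prove $(ii)$, consider the functions
\[
u(x)=\int_{S^2}\exp(-i\nu x\cdot\omega)\,(1+\sigma\cdot\omega)b(\omega)\,dS(\omega),\qquad b\in C^\infty(S^2)^2.
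\]
They are real analytic and satisfy $(\D+i\nu)u=0$. Because $\nu\neq0$, they form an infinite dimensional space, and $u(x)=O(|x|^{-1})$ by stationary phase. Let $L$ be so large that $\eta_L=\eta(\cdot/L)$ equals $1$ on $G$, and define $\varphi$ by $\varphi^+=0$ and $\varphi^-=\eta_Lu$. As $\D+i\nu$ is skew-adjoint, \eqref{block} gives
\[
\|H_\cc\varphi\|^2=M^2\|\varphi\|^2+\big\||\nabla\eta_L|\,u\big\|^2.
\]
Outside $G$ we have $H_G\varphi=H_\cc\varphi$. In $G$ we have $|H_\cc\varphi|=M|u|$ and $|H_G\varphi|=|m-i\nu||u|$. Therefore
\[
\|H_G\varphi\|^2-M^2\|\varphi\|^2=-(M^2-m^2-\nu^2)\|u\|^2_G+O(L^{-1}).
\]
Here $M^2-m^2-\nu^2\geq\mu^2-\nu^2>0$, and $\|\cdot\|_G$ is a norm on our space by analyticity. On any finite dimensional subspace, this quadratic form is thus negative definite for large $L$. By the min-max principle, $H_G^2$ has infinitely many eigenvalues below $M^2$. The statement about $T_G$ follows from $(i)$ and Corollary \ref{c1}.

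If $\nu=0$, then $H_\cc$ is the free Dirac operator of mass $M$. For $|\lambda|<M$ and $\kappa=(M^2-\lambda^2)^{1/2}$, the operator $(H_\cc-\lambda)^{-1}$ is the convolution with
\[
\frac{\exp(-\kappa|x|)}{4\pi|x|}\Big(\lambda+M\beta+(1+\kappa|x|)\,\frac{i\alpha\cdot x}{|x|^2}\Big),
\]
whose norm is at most $(2M|x|^{-1}+|x|^{-2})/(4\pi)$. If $G$ has diameter $\delta$, Schur's test gives $\|\chi_G(H_\cc-\lambda)^{-1}\chi_G\|\leq\delta+M\delta^2$. An eigenfunction of $H_G$ with eigenvalue $\lambda$ satisfies $\varphi=\mu(H_\cc-\lambda)^{-1}\beta\chi_G\varphi$, so it vanishes if $\mu(\delta+M\delta^2)<1$. This proves $(iii)$.
\end{proof}

\begin{remark}
We do not know whether $|\nu(K)|/\mu(K)$ is bounded over all holes $K$. The constants in Theorem \ref{t2} depend on the shapes in $\mathcal F$, and the theorem does not cover shapes that degenerate as $\eps\to0$.
\end{remark}

\end{document}
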